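\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\LZ}{\mathrm{LZ}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{definition}
\numberwithin{equation}{subsection}
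\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{pg}[subsection]{}

\begin{document}
\title[Higher direct images of $\Gm$]{The higher direct images of $\Gm$ for weighted projective spaces and toric stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the Brauer groups of families of weighted projective spaces and stacks, and of all proper toric stacks, over any base scheme. We compute the higher direct images of $\Gm$ in every degree up to a $\Q$-vector space, which vanishes for locally trivial families over a regular base but not in general.
\end{abstract}
\maketitle

\section{Introduction}

For a scheme or algebraic stack $X$, let $\Br'(X)$ be the torsion subgroup of $\HH^2(X,\Gm)$. Fix $n\ge1$ and positive integers $\rho=(\rho_0,\dots,\rho_n)$. They define a weighted projective space $\PP(\rho)=\Proj\Z[t_0,\dots,t_n]$, with $\deg t_i=\rho_i$, and a weighted projective stack $\mc P(\rho)=[(\A^{n+1}\setminus 0)/\Gm]$. Shin \cite[Theorems 1.1, 1.2]{Sh} proved that if $f:X\to S$ is \'etale-locally on $S$ isomorphic to one of these, then
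\begin{equation}\label{gabber}
\Gamma(S,\underline\Z)\to\Br'(S)\xrightarrow{f^*}\Br'(X)\to0 \tag{$*$}
\end{equation}
is exact. For $\rho=(1,\dots,1)$ this is Gabber's theorem on Brauer--Severi schemes \cite[II, Theorem 2]{Ga}. It rests on the formulas $\RR^1f_*\Gm\simeq\underline\Z$ and $\RR^2f_*\Gm=0$. We extend them to all degrees, to families that are not locally trivial, and to all proper toric stacks.

For a prime $p$, let $j_p:S[1/p]\to S$ be the inclusion. For $i<0$ put
\[
\Q/\Z(i):=\bigoplus_p j_{p!}\bigl(\Q_p/\Z_p(i)\bigr),
\]
and let $\Z/m(i)$ be its $m$-torsion subsheaf. These sheaves have no $p$-torsion at points of characteristic $p$.

\begin{theorem}\label{thm-wps}
Let $S$ be a scheme and let $f:X\to S$ be a proper flat morphism of finite presentation from an algebraic stack. Suppose that all geometric fibers are isomorphic to $\PP(\rho)$, or that all are isomorphic to $\mc P(\rho)$.
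\begin{enumerate}
\item We have $\RR^1f_*\Gm\simeq\underline\Z$ and $\RR^2f_*\Gm=0$, and \eqref{gabber} is exact.
\item For $q\ge3$, the torsion subsheaf of $\RR^qf_*\Gm$ is isomorphic to
\[
\begin{cases}
\Q/\Z(1-j)&\text{if $q=2j$ and $j\le n$,}\\
\Z/(\rho_0\cdots\rho_n)(1-j)&\text{if $q=2j-1$, $j>n$, and the fibers are $\mc P(\rho)$,}\\
0&\text{otherwise,}
\end{cases}
\]
and the quotient by it is a sheaf of $\Q$-vector spaces.
\item This quotient is zero if $S$ is regular and $f$ is \'etale-locally trivial. There is a normal two-dimensional scheme $S$ for which it is nonzero in degree $3$, for $X=\PP_S(\rho)$ and $X=\mc P_S(\rho)$ and every $\rho$.
\end{enumerate}
\end{theorem}

The hypothesis is strictly weaker than local triviality. For instance, every geometric fiber of the quadric $xy=z^2+tw^2$ over $\F_2[t]$ is $\PP(1,1,2)$, although the generic fiber is regular.

To a proper toric stack $X$, possibly singular or non-simplicial, we attach in \ref{pg-K} an explicit finite complex $K$ of lattices. Let $\pi$ be the fundamental group of $X(\C)$, a finite abelian group. For each prime $p$ we define in \ref{lem-W} lisse sheaves $W_p^q$ on $\Spec\Z[1/p]$. Their stalks are the cohomology groups of the cone of a map from $K\otimes\Q_p/\Z_p[-1]$ to the reduced singular cochains of $X(\C)$ with coefficients in $\Q_p/\Z_p$.

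\begin{theorem}\label{thm-toric}
Let $X$ be a proper toric stack, let $S$ be a scheme, and let $f:X_S\to S$ be the projection.
\begin{enumerate}
\item There is a long exact sequence of \'etale sheaves
\[
0\to \underline{\HH^1(K)}\to\cdots\to\underline{\HH^q(K)}\to\RR^qf_*\Gm\to Q^q\to\underline{\HH^{q+1}(K)}\to\cdots.
\]
The torsion subsheaf of $Q^q$ is $\bigoplus_pj_{p!}W_p^q$. The quotient by it is a sheaf of $\Q$-vector spaces, which is zero if $q\le2$ or if $S$ is regular.
\item We have $\RR^1f_*\Gm\simeq\underline{\HH^1(K)}$ and
$\RR^2f_*\Gm\simeq\underline{\HH^2(K)}\oplus\mc Hom(\wedge^2\pi,\Q/\Z(-1))$.
\item If $X$ is a complete toric variety, then
\[
\Br'(X_S)\simeq\Br'(S)\oplus\Gamma\bigl(S,\underline{\HH^3(X(\C),\Z)_{\mathrm{tors}}}\bigr).
\]
\end{enumerate}
\end{theorem}

Both theorems rely on a base change theorem that holds also at the residue characteristic. Call $f:X\to S$ \emph{acyclic} if it is proper, flat and of finite presentation, $X$ is tame in the sense of \cite{AOV} (for example, a scheme), and $\RG(X_s,\mc O)=k(s)$ for every geometric point $s$.

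\begin{theorem}\label{thm-bc}
Let $f:X\to S$ be acyclic.
\begin{enumerate}
\item For every $m\ge1$, the formation of $(\tau_{\ge1}\RR f_*\Gm)\otimes^{\mathbf L}\Z/m$ commutes with arbitrary base change.
\item For every geometric point $s$, the map $(\RR^1f_*\Gm)_s\to\Pic(X_s)$ is bijective, and $(\RR^2f_*\Gm)_s\to\HH^2(X_s,\Gm)$ is injective and is bijective on torsion subgroups.
\item Suppose that $S$ is connected and $\RR^1f_*\Gm\simeq\underline\Z$. Then \eqref{gabber} is exact after every base change if and only if $\Br'(X_s)=0$ for every geometric point $s$.
\end{enumerate}
\end{theorem}

DeMeyer, Ford and Miranda \cite{DFM} computed $\HH^2(X,\Gm)$ for toric varieties over an algebraically closed field of characteristic $0$, and $K$ is modeled on their \v Cech complex. Achenjang \cite{Ach} treats Brauer groups of tame stacks, including $\mathrm B(\mu_m\times\mu_m)$ over a field. For $\PP^n$, the torsion in Theorem \ref{thm-wps}(2) can be read off from the projective bundle formula of Bhatt and Lurie \cite[\S9.1]{BL}, where twists extended by zero already occur. For lci morphisms in characteristic $p$, Theorem \ref{thm-bc}(1) is close to the representability theorem of Bragg and Olsson \cite{BO}. The injectivity in Theorem \ref{thm-bc}(2) is Mathur's argument from \cite[4.2]{Sh}, developed further in \cite{KM}.

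In Section \ref{sec-field} we express $\Gm$-cohomology modulo $p$ as the Frobenius fixed points on the cohomology of the cotangent complex, using \cite{BO}. On a toric stack, Frobenius multiplies torus weights by $p$, so only weight zero contributes; this plays the role of the dilations in \cite{Sh}. In Section \ref{sec-base} we pass to an arbitrary base, and in Section \ref{sec-wps} we specialize to weighted projective fibers. We do not compute the $\Q$-vector spaces in degrees $q\ge3$ outside the cases where we prove that they vanish.

\section{Toric stacks}

\begin{pg}[Conventions]\label{pg-conv}
Complexes are taken in derived $\infty$-categories, so that cones and limits are functorial. We write $C/m$ for $C\otimes^{\mathbf L}\Z/m$. Stacks carry the lisse-\'etale topology, and direct images are sheaves on the small \'etale site of the base. A sheaf is \emph{lisse} if it is a filtered colimit of finite locally constant sheaves.

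Let $f:X\to S$ be acyclic. Since $X$ is tame, $\RR f_*$ has finite cohomological dimension on quasi-coherent sheaves and satisfies the projection formula \cite{AOV}. Since $f$ is flat, it also satisfies base change. Over a Noetherian base it preserves coherence \cite[1.2]{Ol}. Hence, for $\Spec A\to S$ and any complex $C$ of $A$-modules,
\begin{equation}\label{eq-acyc}
\RG(X_A,\mc O\otimes^{\mathbf L}_AC)\simeq C .
\end{equation}
Put
\[
F(A):=\cone\bigl(\RG(\Spec A,\Gm)\to\RG(X_A,\Gm)\bigr).
\]
The functor $F$ commutes with filtered colimits and satisfies fppf descent. If $A$ is strictly henselian, then $F(A)=\tau_{\ge1}\RG(X_A,\Gm)$. The stalks of $\tau_{\ge1}\RR f_*\Gm$ are the values of $F$ on the strict henselizations of $S$.
\end{pg}

\begin{definition}
Let $T$ be a split torus over $\Z$ with character lattice $M$, and let $U_\Sigma$ be the toric scheme of a fan $\Sigma$, with charts $U_\sigma=\Spec\Z[\sigma^\vee\cap M]$. Let $G\to T$ be a homomorphism from a split torus with character lattice $\hG$. We call $X=[U_\Sigma/G]$ a \emph{proper toric stack} if it has finite stabilizers and is proper over $\Z$. We put $X_\sigma=[U_\sigma/G]$ and $M_\sigma=\sigma^\perp\cap M$.
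\end{definition}

The case $G=1$ gives all complete toric varieties. A quotient by any diagonalizable group $H$ can be written with a torus: embed $H$ in a torus $G$ and replace $U_\Sigma$ by $(U_\Sigma\times G)/H$.

A proper toric stack is acyclic over $\Z$. Indeed, its stabilizers are diagonalizable, so it is tame. The coarse space of a geometric fiber is proper and is covered by the affine toric varieties $U_\sigma/\!/G$. It is therefore a complete toric variety, and Demazure vanishing \cite[9.2.3]{CLS} applies.

\begin{pg}[The complex $K$]\label{pg-K}
Suppose given a complex for each cone, with restriction maps to faces. Its \emph{\v Cech complex} is the total alternating \v Cech complex formed with the intersections of the maximal cones. Let $K$ be the \v Cech complex of the complexes
\[
C_\sigma:=[M_\sigma\to\hG],\qquad M_\sigma\text{ in degree }0 .
\]
The nerve of $U_\sigma\to X_\sigma$ has terms $U_\sigma\times G^r$. The invertible monomials on these form a cosimplicial group $r\mapsto M_\sigma\oplus\hG^r$, whose normalization is $C_\sigma$. Regarding monomials as units gives a map $K\to\RG(X,\Gm)$. We write $c$ for the induced maps $K\to F(A)$ and $K\to\tau_{\ge1}\RR f_*\Gm$.
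\end{pg}

\begin{lemma}\label{lem-W}
Let $X$ be a proper toric stack. Over $\Z[1/p]$, the sheaves $\RR^qf_*\mu_{p^r}$ are lisse and commute with base change. So do the cohomology sheaves $W_p^q$ of
\[
W_p:=\cone(c)\otimes^{\mathbf L}\Q_p/\Z_p[-1]=\cone\bigl(K\otimes\Q_p/\Z_p[-1]\to\tau_{\ge1}\RR f_*\mu_{p^\infty}\bigr).
\]
We have $W_p^q=0$ for $q\le1$ and $W_p^2\simeq\Hom(\wedge^2\pi,\Q_p/\Z_p(-1))$. The map $\RR^2f_*\mu_{p^\infty}\to W_p^2$ is a split surjection.
\end{lemma}
\begin{proof}
A cocharacter in the relative interior of $\sigma$ gives a $G$-equivariant $\A^1$-homotopy retracting $U_\sigma$ onto its closed orbit $O_\sigma=\Spec\Z[M_\sigma]$. So $X_\sigma$ has the same $p$-power torsion cohomology as $[O_\sigma/G]$, whose nerve consists of split tori. This proves lisseness and base change for each $f_\sigma:X_\sigma\to\Spec\Z[1/p]$, and hence for $f$. The stalks can be computed on complex points.

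The stabilizers are finite, so $M_\sigma\to\hG$ has finite cokernel. Hence $X_\sigma(\C)$ is aspherical with fundamental group $\pi_\sigma=\coker(\hG^\vee\to M_\sigma^\vee)$, and
\[
\RR^qf_{\sigma*}\mu_{p^\infty}=\HH^q(\pi_\sigma\otimes\Z_p(1),\mu_{p^\infty}).
\]
Also $C_\sigma\otimes\Q_p/\Z_p$ is $\Hom(\pi_\sigma,\Q_p/\Z_p)$ in degree $0$, and Kummer theory identifies this with $\RR^1f_{\sigma*}\mu_{p^\infty}$. Therefore $W_p$ is the \v Cech complex of the $\tau_{\ge2}\RR f_{\sigma*}\mu_{p^\infty}$. It vanishes in degrees $\le1$, and $W_p^2$ consists of the compatible families in the groups $\Hom(\wedge^2\pi_\sigma,\Q_p/\Z_p(-1))$.

Each $\pi_\sigma$ is a quotient of $\pi_{\{0\}}$. By van Kampen's theorem, $\pi$ is the quotient of $\pi_{\{0\}}$ by the sum of the kernels. It is finite, because $\pi_\sigma$ is finite for a chart lying over a fixed point of the coarse space. A compatible family is an alternating form on $\pi_{\{0\}}$ that descends to every $\pi_\sigma$, that is, an alternating form on $\pi$. Inflation from the quotient $\pi\otimes\Z_p(1)$ of the geometric fundamental group is Galois-equivariant and gives the splitting.
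\end{proof}

\section{Over an algebraically closed field}\label{sec-field}

We show that, over an algebraically closed field, $c$ is an isomorphism both rationally and modulo the characteristic. Some of the lemmas allow more general rings, for later use.

\begin{pg}[The derived Hoobler sequence]\label{pg-hoobler}
For an $\F_p$-algebra $R$, let $\LL_R$ be its cotangent complex over $\F_p$. Let $\LZ_R$ be the left Kan extension, from polynomial algebras, of the functor of closed $1$-forms. The inclusion and the Cartier operator give maps $\iota,\mathrm C:\LZ_R\to\LL_R$. The complex $\LZ_R$ is an $R$-module for which $\mathrm C$ is linear and $\iota$ is $p$-linear. Kan extension of the Cartier isomorphism shows that the fiber of $\mathrm C$ is the cone of the Frobenius map $R\to R$.

We use the following theorem, proved in \cite{BO} (see the ``derived Hoobler sequence'' in \S1 there), where the Kan extension property behind it is credited to Bhatt, Lurie and Scholze. There is a triangle
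\begin{equation}\label{eq-hoobler}
\RG(\Spec R,\Gm)/p\longrightarrow\LZ_R\xrightarrow{\ \iota-\mathrm C\ }\LL_R ,
\end{equation}
functorial in $R$. For smooth $R$ it is the classical one, whose first map is induced by $\dlog$.
\end{pg}

\begin{lemma}\label{lem-phi}
Let $X$ be acyclic over an $\F_p$-algebra $A$, and put $N(A)=\RG(X_A,\LL_{X_A/A})$. There is an additive endomorphism $\varphi$ of $N(A)$, $p$-linear on cohomology, such that $F(A)/p$ is the fiber of $\varphi-1$. The construction is natural in $A$ and $X$.
\end{lemma}
\begin{proof}
The terms of \eqref{eq-hoobler} satisfy smooth descent \cite[3.1]{BMS}, so the triangle extends to stacks. The third term on $X_A$ is $\RG(X_A,\LL_{X_A/\F_p})$. Indeed, for the nerve $U_\bullet$ of a smooth affine cover, the two differ by the totalization of $\Omega^1_{U_\bullet/X_A}$, which becomes contractible after the faithfully flat base change $U_0\to X_A$.

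Take the cone of the map from the triangle for $\Spec A$ to the triangle for $X_A$. Its first term is $F(A)/p$. Its third term is $N(A)$, by the transitivity triangle and \eqref{eq-acyc}. On these cones $\mathrm C$ is an isomorphism, because its fiber is the cone of Frobenius on $\cone(A\to\RG(X_A,\mc O))=0$. Put $\varphi=\iota\circ\mathrm C^{-1}$.
\end{proof}

\begin{lemma}\label{lem-modp}
Let $X$ be a proper toric stack and let $k$ be algebraically closed of characteristic $p$. Then $c:K/p\to F(k)/p$ is an isomorphism.
\end{lemma}
\begin{proof}
Put $N=N(k)$. Its cohomology groups are finite-dimensional. The action of $T$ on $U_\Sigma$ makes $N$ an $M$-graded complex. Explicitly, $N$ is the \v Cech complex of the $G$-invariant parts of the fibers of $\LL_{U_\sigma}\to\hG\otimes\mc O(U_\sigma)$. By equivariant descent, its weight-zero part $N_0$ is computed by the weight-zero parts of the $\LL_{U_\sigma\times G^r}$, where $T$ acts on the first factor.

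We claim that $\dlog$ induces an isomorphism $K\otimes k\to N_0$. A cocharacter in the relative interior of $\sigma$ gives $k[\sigma^\vee\cap M]$ a nonnegative grading with degree-zero part $k[M_\sigma]$. For a nonnegatively graded algebra, the degree-zero part of the cotangent complex is the cotangent complex of the degree-zero part. So the weight-zero part of $\LL_{U_\sigma\times G^r}$ is that of $\Omega^1_{O_\sigma\times G^r}$, which $\dlog$ identifies with
\[
(M_\sigma\oplus\hG^r)\otimes k[\hG^r].
\]
As $r$ varies, the second factor is the standard complex computing $\RG(\mathrm BG,\mc O)=k$. The claim follows from the Eilenberg--Zilber theorem.

By naturality $\varphi$ commutes with $T(k)$. Since it is $p$-linear, it sends weight $u\in M$ to weight $pu$. Only finitely many weights occur in $\HH^q(N)$, so $\varphi$ is nilpotent on the sum of the nonzero weight spaces, and $\varphi-1$ is bijective there. On
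\[
\HH^q(N_0)=\HH^q(K/p)\otimes_{\F_p}k,
\]
the map $\varphi$ fixes $\HH^q(K/p)$, because these classes come from $F(k)/p$. So it acts there as $1\otimes\mathrm{Frob}$. Thus $\varphi-1$ is surjective on every $\HH^q(N)$, with kernel $\HH^q(K/p)$. We conclude by Lemma \ref{lem-phi}.
\end{proof}

\begin{lemma}\label{lem-affine}
Let $A$ be a regular local ring and let $U=\Spec A[\sigma^\vee\cap M]$. Then $\mc O(U)^\times=A^\times\times M_\sigma$, and $\HH^q(U,\Gm)$ is torsion for $q\ge1$.
\end{lemma}
\begin{proof}
The statement on units holds because $A$ is a domain. Let $j:T_A\to U$ be the inclusion. Let $R$ be the strict henselization of $U$ at a point of the stratum of a face $\tau$, and put $V=\Spec R\times_UT_A$. We first show that
\begin{equation}\label{eq-local}
\Pic(V)=0,\qquad \mc O(V)^\times/R^\times=M/M_\tau .
\end{equation}

Write $M=M_\tau\oplus M'$, and embed $M'$ in $\Z^s$ by pairing with the primitive generators of the $s$ rays of $\tau$. The ring $A[M_\tau][x_1,\dots,x_s]$ is graded by $\Z^s/M'$, with degree-zero part $A[\tau^\vee\cap M]$. Let $B$ be its base change to $R$, and put $x=x_1\cdots x_s$. Then $B$ is a regular Noetherian graded ring, with $B_0=R$ and $B[1/x]_0=\mc O(V)$. The ideal $\mf n=\mf m_RB+(x_1,\dots,x_s)$ is maximal and contains all homogeneous elements of nonzero degree. An element outside $\mf n$ has a unit as its degree-zero component. Hence a graded module whose localization at $\mf n$ vanishes is zero.

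A line bundle on $V$ gives a graded invertible $B[1/x]$-module. Extend it to a finite graded $B$-module and take the double dual. The result is invertible, since $B$ is regular. A homogeneous lift of a generator modulo $\mf n$ is a basis at $\mf n$, hence a basis. As $B[1/x]$ has an invertible monomial in every degree, the line bundle is trivial.

Next let $u\in\mc O(V)^\times$. The $x_i$ are part of a regular system of parameters of $B_{\mf n}$, so $u=\varepsilon\prod x_i^{a_i}$ with $\varepsilon\in B_{\mf n}^\times$. The graded submodules $\varepsilon B$ and $B$ of $B[1/x]$ agree at $\mf n$, hence are equal. So $\varepsilon$ is a homogeneous unit of $B$. It therefore lies in $R^\times$, and $(a_i)\in M'$. This proves \eqref{eq-local}.

On a regular Noetherian scheme, $\HH^q(-,\Gm)$ is torsion for $q\ge2$ \cite[1.4]{Gr}. With \eqref{eq-local}, this shows that $\RR^qj_*\Gm$ is torsion for all $q\ge1$. Moreover $j_*\Gm/\Gm$ is the pullback of the sheaf $\tau\mapsto M/M_\tau$ on the finite space of faces of $\sigma$.

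For any sheaf $\mc G$ of $\Q$-vector spaces on that finite space, the pullback to $U$ has cohomology $\mc G_\sigma$, in degree $0$. To see this, filter $\mc G$ to reduce to constant sheaves on closures of points, which generate the bounded derived category. These correspond to the closures of the strata of $U$, which are normal and connected and so have $\RG(-,\Q)=\Q$.

It follows that $\RG(U,\Gm)\otimes\Q$ is the fiber of
\[
\RG(T_A,\Gm)\otimes\Q=(A^\times\times M)\otimes\Q\longrightarrow(M/M_\sigma)\otimes\Q ,
\]
and this map is surjective.
\end{proof}

\begin{lemma}\label{lem-rat}
Let $X$ be a proper toric stack and let $A$ be a regular strictly henselian local ring, for instance an algebraically closed field. Then $c:K\otimes\Q\to F(A)\otimes\Q$ is an isomorphism.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem-affine} to each of the affine toric schemes $U_\sigma\times G^r$ over $A$, and use descent.
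\end{proof}

\section{Over a general base scheme}\label{sec-base}

Until \ref{pf-bc}, $X$ is any acyclic stack over the ring $A$.

\begin{lemma}\label{lem-nil}
If $I\subset A$ is a nilpotent ideal, then $F(A)\to F(A/I)$ is an isomorphism.
\end{lemma}
\begin{proof}
We may assume $I^2=0$. By flatness, the kernel of $\Gm$ on $X_A$ mapping onto $\Gm$ on $X_{A/I}$ is $\mc O\otimes_AI$. By \eqref{eq-acyc} its cohomology is $I$, as it is for $\Spec A$.
\end{proof}

\begin{lemma}\label{lem-approx}
Let $R$ be an excellent henselian local ring, $I$ a proper ideal, and $\widehat R$ the $I$-adic completion. Let $\Phi$ be a functor from $R$-algebras to abelian groups that commutes with filtered colimits. Then $\Phi(R)\to\Phi(\widehat R)$ is injective, and the two groups have the same image in $\Phi(R/I)$.
\end{lemma}
\begin{proof}
By Popescu's theorem, $\widehat R$ is a filtered colimit of smooth $R$-algebras $B$. Since $R$ is henselian, each map $B\to\widehat R\to R/I$ lifts to an $R$-algebra map $B\to R$. Both assertions follow.
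\end{proof}

We will use proper base change for torsion \'etale sheaves on $X$ when $A$ is Noetherian. It follows from the case of schemes by cohomological descent, because $X$ has a finite surjective cover by a scheme \cite[2.7]{EHKV}.

\begin{lemma}\label{lem-mixed}
Let $A$ be a Noetherian strictly henselian local ring of residue characteristic $p$. Then $F(A)/p\to F(A/pA)/p$ is an isomorphism.
\end{lemma}
\begin{proof}
Choose $a\ge2$ such that $p^aA$ is $p$-torsion-free. By flatness, so is $p^a\mc O_X$. By Lemma \ref{lem-nil} it suffices to compare $A$ with $A/p^aA$. Let $\mc U\subset\Gm$ be the sheaf of units congruent to $1$ modulo $p^a$. We must show that $\RG(-,\mc U)/p$ is the same for $\Spec A$ and for $X$.

We compute the kernel and cokernel of the $p$th power map on $\mc U$. Where $p$ is invertible, the map is surjective with kernel $\mu_p$. At a point of characteristic $p$, let $R$ be the strictly henselian local ring. Since $a\ge2$, we have
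\[
(1+p^ay)^p=1+p^{a+1}g(y),\qquad g(y)\in y+py^2\Z[y].
\]
By Hensel's lemma $g:R\to R$ is surjective, so the image of the $p$th power map is $1+p^{a+1}R$. Also $g(y)$ is a unit multiple of $y$ and $p^aR$ is $p$-torsion-free, so the map is injective.

Thus the kernel is the extension by zero of $\mu_p$ from the locus where $p$ is invertible. It has no cohomology on either $\Spec A$ or $X$, by proper base change. The cokernel is $\mc O\otimes_A(p^aA/p^{a+1}A)$, which has the same cohomology on both by \eqref{eq-acyc}.
\end{proof}

\begin{lemma}\label{lem-rigid}
Let $A$ be a strictly henselian local ring with residue field $k$, and let $\Omega\supset k$ be algebraically closed. Then $F(A)\to F(\Omega)$ is an isomorphism modulo every $m\ge1$, is bijective on $\HH^1$, and is injective on $\HH^2$.
\end{lemma}
\begin{proof}
We first prove these assertions for $F(A)\to F(k)$. The ring $A$ is a filtered colimit, along local maps, of strict henselizations of finitely generated $\Z$-algebras. The stack $X$ descends to one of them. So does its acyclicity, which is an open condition on the base of a proper flat family with finite diagonal. We may thus assume that $A$ is excellent, and then by Lemma \ref{lem-approx} that it is complete. Put $A_r=A/\mf m_A^r$.

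We may assume that $m$ is prime. If $m$ is invertible in $k$, use the Kummer sequence and proper base change. If $m=p=\operatorname{char}k$, Lemma \ref{lem-mixed} lets us assume that $pA=0$. The complex $N(A)$ of Lemma \ref{lem-phi} is bounded above and has finitely generated cohomology modules. It is therefore represented by a bounded above complex of finite free modules. Since $X$ is flat, $N(A_r)=N(A)\otimes^{\mathbf L}_AA_r$, and so $N(A)=\RR\varprojlim N(A_r)$. Taking fibers of $\varphi-1$ and using Lemma \ref{lem-nil} gives
\[
F(A)/p\simeq\RR\varprojlim F(A_r)/p\simeq F(k)/p .
\]

For the low degrees we use the following form of Tannaka duality (\cite[7.4]{BHL}, \cite{HR}; see \cite[\S3]{KM}). If $Y$ is a stack of finite type over $A$ with affine diagonal, then
\[
\Hom_A(X,Y)\to\varprojlim\Hom_A(X_{A_r},Y)
\]
is an equivalence. By \eqref{eq-acyc}, line bundles and their trivializations lift from $X_{A_r}$ to $X_{A_{r+1}}$. Taking $Y=\mathrm B\Gm$ gives $\Pic(X)\simeq\Pic(X_k)$. Likewise, a section over $X_k$ of a $\Gm$-gerbe $Y\to X$ lifts successively to all $X_{A_r}$, and hence to $X$. This gives injectivity on $\HH^2$.

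It remains to pass from $k$ to $\Omega$. A finite extension $k'/k$ is purely inseparable, so the terms of its \v Cech nerve are nilpotent thickenings of $k'$. Descent and Lemma \ref{lem-nil} give $F(k)\simeq F(k')$. We may therefore assume that $k$ is algebraically closed.

Now $\Omega$ is a filtered union of smooth $k$-subalgebras $B$. Each has a $k$-point, so the maps in question are injective on all cohomology groups. Any class over $\Omega$ comes from some $B$. The strict henselization $B'$ of $B$ at a closed point embeds in $\Omega$ over $B$, so the class comes from $B'$. By the first part of the proof, classes in $\HH^q(F(B')/m)$ and $\HH^1(F(B'))$ come from $k$.
\end{proof}

\begin{pg}[Proof of Theorem \ref{thm-bc}]\label{pf-bc}
Part (1) is checked on stalks, where it follows from Lemma \ref{lem-rigid}. The same lemma gives (2). For the assertion about torsion, use the exact sequences
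\[
0\to\coker\bigl(m\mid\HH^1(F)\bigr)\to\HH^1(F/m)\to\HH^2(F)[m]\to0 .
\]

In (3), necessity follows by base change to $s$. For sufficiency, let $\alpha\in\HH^2(S,\Gm)$ be the image of $1\in\Gamma(S,\underline\Z)$ under the Leray differential. Up to sign, it is the class of the gerbe $\mc G\to S$ of line bundles representing this generator. Let $\mc L$ be the universal line bundle on $X_{\mc G}$.

There is $e\ge1$ for which $\chi=\chi(X_s,\mc L_s^e)$ is nonzero. Indeed, some power of $\mc L_s$ descends to the coarse space of $X_s$, and the Euler characteristic of its $d$th power is a polynomial in $d$ with value $1$ at $d=0$. Since $S$ is connected, $\chi$ is independent of $s$. The line bundle $\det\RR f_*\mc L^e$ on $\mc G$ has weight $e\chi$, so $e\chi\alpha=0$. Hence the kernel of $\HH^2(S,\Gm)\to\HH^2(X,\Gm)$, which is the image of $\Gamma(S,\underline\Z)$, is killed by $e\chi$.

Let $\beta\in\Br'(X)$. By (2) the sheaf $\RR^2f_*\Gm$ is torsion-free, and $\HH^1(S,\underline\Z)$ is torsion-free for any scheme. So the Leray spectral sequence gives $\beta=f^*\gamma$ with $\gamma\in\HH^2(S,\Gm)$. The kernel of $f^*$ is torsion, so $\gamma$ is torsion. The same $e$ and $\chi$ serve after any base change, and by (2) the hypotheses on $\RR^1f_*\Gm$ and on the fibers persist. \qed
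\end{pg}

\begin{pg}[Proof of Theorem \ref{thm-toric}]\label{pf-toric}
Let $Q$ be the cone of $c:K\to\tau_{\ge1}\RR f_*\Gm$, with cohomology sheaves $Q^q$, and put $Q(A)=\cone(K\to F(A))$. Let $A$ be a strict henselization of $S$, and let $\Omega$ be an algebraic closure of its residue field. The complex $Q(\Omega)$ has torsion cohomology by Lemma \ref{lem-rat}, and $Q(A)\to Q(\Omega)$ is an isomorphism modulo every $m$ by Lemma \ref{lem-rigid}. Hence the composite
\[
Q(A)\otimes^{\mathbf L}\Q/\Z[-1]\to Q(A)\to Q(\Omega)
\]
is an isomorphism, and
\begin{equation}\label{eq-split}
Q(A)\simeq Q(\Omega)\oplus\bigl(Q(A)\otimes\Q\bigr).
\end{equation}
So the torsion subsheaf of $Q^q$ is the $q$th cohomology sheaf of $Q\otimes^{\mathbf L}\Q/\Z[-1]$, and the quotient is $Q^q\otimes\Q$. The $p$-primary part of this complex restricts to $W_p$ on $S[1/p]$. Its stalks at points of characteristic $p$ vanish by Lemma \ref{lem-modp}. It is therefore $j_{p!}W_p$.

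If $S$ is regular, then $Q\otimes\Q=0$ by Lemma \ref{lem-rat}. In general, the composite $K\to F(A)\to F(\Omega)$ is a rational isomorphism. So $\HH^q(Q(A))\otimes\Q$ is the rationalized kernel of $\HH^q(F(A))\to\HH^q(F(\Omega))$, which is zero for $q\le2$ by Lemma \ref{lem-rigid}. In particular $Q^q=0$ for $q\le1$, by Lemma \ref{lem-W}. This proves (1).

We also obtain $\HH^0(K)=0$, the formula for $\RR^1f_*\Gm$, and an exact sequence
\[
0\to\underline{\HH^2(K)}\to\RR^2f_*\Gm\to\bigoplus_pj_{p!}W_p^2 .
\]
The section $W_p^2\to\RR^2f_*\mu_{p^\infty}$ of Lemma \ref{lem-W} gives, by adjunction, a map $j_{p!}W_p^2\to\RR^2f_*\Gm$. These maps split the last arrow, which proves (2).

For (3), take $G=1$. Then $\pi=0$, so $Q^q=0$ for $q\le2$. The morphism $f$ has a section, and a complex of abelian groups is isomorphic to the sum of its shifted cohomology groups. Hence
\[
\HH^2(X_S,\Gm)\simeq\HH^2(S,\Gm)\oplus\HH^1(S,\underline{\HH^1(K)})\oplus\Gamma(S,\underline{\HH^2(K)}).
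\]
The middle term is torsion-free, since $\HH^1(K)=\Pic(X_\C)$ is a lattice \cite[4.2.5]{CLS}. Taking $S=\Spec\C$ gives $\HH^2(K)_{\mathrm{tors}}=\Br'(X_\C)$. By acyclicity and the exponential sequence, $\Pic(X_\C)=\HH^2(X(\C),\Z)$. The Kummer sequence then identifies $\Br'(X_\C)$ with $\HH^3(X(\C),\Z)_{\mathrm{tors}}$. \qed
\end{pg}

\begin{remark}
The sequence \eqref{gabber} can fail for toric varieties of Picard rank one. The cubic surface $xyz=w^3$ has rays $(2,-1)$, $(-1,2)$, $(-1,-1)$. Here $\HH^2(K)$ is the quotient of $M$ by the annihilators of the three rays, which is $\Z/3$. So its Brauer group is $\Z/3$ over every algebraically closed field, including those of characteristic $3$.
\end{remark}

\begin{remark}
Acyclicity is necessary for Theorem \ref{thm-bc}(1) in characteristic $p$. If $X$ is a proper variety over an algebraically closed field $k$, then $F(k[\epsilon]/\epsilon^2)=F(k)\oplus\tau_{\ge1}\RG(X,\mc O)$. In characteristic $p$, the second summand vanishes modulo $p$ only if it is zero.
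\end{remark}

\section{Weighted projective spaces and stacks}\label{sec-wps}

Both $\PP(\rho)$ and $\mc P(\rho)$ are proper toric stacks. Put $\ell=\lcm(\rho)$ and $w=\rho_0\cdots\rho_n$.

\begin{lemma}\label{lem-Kwps}
For $\PP(\rho)$ and $\mc P(\rho)$ we have $K\simeq\Z[-1]$ and $\wedge^2\pi=0$.
\end{lemma}
\begin{proof}
The maximal charts are the loci $t_i\ne0$, so the \v Cech complex is indexed by the nonempty subsets $I\subset\{0,\dots,n\}$. Let $J$ be a nonempty proper subset. Call a system \emph{elementary} if it equals a fixed group when $I$ meets $J$, and is zero otherwise. Its \v Cech complex computes the cohomology of a simplex relative to a nonempty face, so it is acyclic.

For $\mc P(\rho)$ the complex attached to $I$ is $[\Z^I\xrightarrow{\rho}\Z]$. The system $I\mapsto\Z^I$ is a sum of elementary systems, so $K\simeq\Z[-1]$.

For $\PP(\rho)$ the complex attached to $I$ is $\ker(\rho:\Z^I\to\Z)$. So $K[1]$ is isomorphic to the \v Cech complex of the system of ideals $I\mapsto\sum_{i\in I}\rho_i\Z$. This contains the constant system $\ell\Z$. The $p$-primary part of the quotient has a finite $p$-adic filtration. Its nonzero graded pieces are the elementary systems for $J=\{i:v_p(\rho_i)\le a\}$, with $\min_iv_p(\rho_i)\le a<v_p(\ell)$. Hence $K\simeq\ell\Z[-1]$.

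Finally, $\pi$ is trivial for $\PP(\rho)$ and is a quotient of $\Z/\rho_0$ for $\mc P(\rho)$.
\end{proof}

The next example is suggested by the nonvanishing of $K_{-2}$ for cusp singularities \cite{We}.

\begin{lemma}\label{lem-cusp}
Let $A$ be the strict henselization of $\C[x,y,z]/(xyz+x^4+y^4+z^4)$ at the origin. Then $A$ is normal, and $\HH^3(\PP_A(\rho),\Gm)$ and $\HH^3(\mc P_A(\rho),\Gm)$ contain elements of infinite order.
\end{lemma}
\begin{proof}
Let $Y\to\Spec A$ be the blowup of the closed point. Its closed fiber $E$ is the triangle $xyz=0$ in $\PP^2$, with conormal bundle $\mc O_E(1)$. In the chart $x=az$, $y=bz$, the equation of $Y$ is $ab+z(1+a^4+b^4)=0$, which is smooth along $E$. By symmetry $Y$ is regular. So $A$ is a hypersurface with an isolated singularity, and is normal.

Let $V$ be a complex variety, $i:V\to V_A$ the closed fiber, and $\nu:V_Y\to V_A$ the projection. By flat base change $\nu_*\Gm=\Gm$. We claim that restriction to $E$ gives an isomorphism
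\[
\RR^1\nu_*\Gm\simeq i_*(\Gm\times\underline\Z^3),
\]
natural in $V$. Both sides are supported on $V$. Let $R$ be the strict henselization of $V_A$ at a point of $V$, and put $I=\mf m_AR$. As $E$ is a cycle of three lines, $\Pic(E_{R/I})=(R/I)^\times\times\Z^3$. We have $\HH^q(E,\mc O_E(r))=0$ for $q,r\ge1$, so line bundles on $E_{R/I}$ extend uniquely to every $Y_{R/I^r}$. By Grothendieck existence, $\Pic(Y_{\widehat R})\simeq\Pic(E_{R/I})$ for the $I$-adic completion $\widehat R$. Lemma \ref{lem-approx} gives the same for $R$, proving the claim.

The Leray differential $\mathrm d_2^{1,1}$ for $\nu$ now gives a map
\[
\delta:\Pic(V)\to\HH^3(V_A,\Gm),
\]
natural in $V$. The kernel of $\mathrm d_2^{1,1}$ is a subquotient of $\HH^2(V_Y,\Gm)$. For $V=\PP^1$ this group is torsion, since $V_Y$ is regular. So $\delta$ is injective for $\PP^1$.

The formula $(u:v)\mapsto(u^{\rho_0},v^{\rho_1},0,\dots,0)$ defines morphisms $\PP^1\to\mc P(\rho)\to\PP(\rho)$, along which $\mc O(\ell)$ pulls back to $\mc O_{\PP^1}(\ell)$. Hence $\delta(\mc O(\ell))$ has infinite order on $\PP_A(\rho)$, and so does its pullback to $\mc P_A(\rho)$.
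\end{proof}

\begin{pg}[Proof of Theorem \ref{thm-wps}]
The morphism $f$ is acyclic. By Theorem \ref{thm-toric} and Lemma \ref{lem-Kwps}, every geometric fiber has $\Pic(X_s)=\Z$ and $\HH^2(X_s,\Gm)=0$. Its higher $\Gm$-cohomology is torsion of order invertible in $k(s)$. Theorem \ref{thm-bc}(2) gives $\RR^2f_*\Gm=0$.

Let $\mc L_s$ be the positive generator of $\Pic(X_s)$. It is $\mc O(\ell)$ for the space and $\mc O(1)$ for the stack. Put $e=1$ and $e=\ell$ respectively, so that $\mc L_s^e=\mc O(\ell)$. For $d\ge0$, the sheaf $\mc O(d\ell)$ has no higher cohomology, and its sections are the forms of degree $d\ell$ \cite[2.8, 5.3]{Sh}. Thus $h^0(\mc O(d\ell))$ is zero for $d<0$ and strictly increasing for $d\ge0$.

By Theorem \ref{thm-bc}(2), $\mc L_s$ extends to a line bundle $\mc L$ over an \'etale neighborhood of $s$. By cohomology and base change, $h^0(\mc L^e)$ is constant near $s$. So $\mc L$ restricts to the positive generator on all nearby fibers. These local sections of $\RR^1f_*\Gm$ glue and give $\RR^1f_*\Gm\simeq\underline\Z$. Since $\chi(X_s,\mc L_s^e)$ is a nonzero constant, the argument of \ref{pf-bc} proves \eqref{gabber} without assuming that $S$ is connected. This proves (1).

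For (2), put $Q=\tau_{\ge2}\RR f_*\Gm$. By Lemma \ref{lem-rigid} and the description of the fibers above, the argument for \eqref{eq-split} applies to $Q$. It shows that $\RR^qf_*\Gm$ modulo torsion is a sheaf of $\Q$-vector spaces, and that for $q\ge3$ the torsion subsheaf is
\[
\bigoplus_pj_{p!}\RR^qf_*\mu_{p^\infty}.
\]
To compute these sheaves, assume that $p$ is invertible on $S$. The generator of $\RR^1f_*\Gm$ gives compatible sections $h$ of the $\RR^2f_*\mu_{p^r}$. Cup product gives maps
\[
h^j:\Z/p^r(1-j)\to\RR^{2j}f_*\mu_{p^r}.
\]
By proper base change and Lemma \ref{lem-W}, their stalks can be read off from the singular cohomology of the complex model.

The integral cohomology of $\PP(\rho)(\C)$ is $\Z$ in degrees $0,2,\dots,2n$, and zero otherwise \cite{Ka}. As $h$ is ample, $h^j$ is a nonzero multiple $c_j$ of a generator for $j\le n$. For the stack, the Gysin sequence of the origin in $[\A^{n+1}/\Gm]$ gives the cohomology ring $\Z[h]/(wh^{n+1})$; here we put $c_j=1$.

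In both cases, for $j\le n$, the map $h^j:\Q_p/\Z_p(1-j)\to\RR^{2j}f_*\mu_{p^\infty}$ is surjective with kernel the $c_j$-torsion. Its target is therefore isomorphic to $\Q_p/\Z_p(1-j)$. In all other degrees $q\ge3$ the sheaf $\RR^qf_*\mu_{p^\infty}$ vanishes, except for the stack when $q=2j-1$ with $j>n$. In that case, with $v=v_p(w)$, the Bockstein and $h^j$ give isomorphisms
\[
\RR^{2j-1}f_*\mu_{p^\infty}\xrightarrow{\ \sim\ }\RR^{2j}f_*\mu_{p^v}\xleftarrow{\ \sim\ }\Z/p^v(1-j),
\]
as one checks on stalks. This proves (2).

The first assertion of (3) is \'etale-local on $S$, so it follows from Theorem \ref{thm-toric}(1) and Lemma \ref{lem-Kwps}. The second is Lemma \ref{lem-cusp}. \qed
\end{pg}

\begin{thebibliography}{EHKV}
\bibitem[Ach]{Ach} N. Achenjang, \emph{On Brauer groups of tame stacks}, arXiv:2410.06217.
\bibitem[AOV]{AOV} D. Abramovich, M. Olsson, A. Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier 58 (2008).
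\bibitem[BHL]{BHL} B. Bhatt, D. Halpern-Leistner, \emph{Tannaka duality revisited}, Adv. Math. 316 (2017).
\bibitem[BL]{BL} B. Bhatt, J. Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.
\bibitem[BMS]{BMS} B. Bhatt, M. Morrow, P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).
\bibitem[BO]{BO} D. Bragg, M. Olsson, \emph{Representability of cohomology of finite flat abelian group schemes}, arXiv:2107.11492.
\bibitem[CLS]{CLS} D. Cox, J. Little, H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, AMS, 2011.
\bibitem[DFM]{DFM} F. DeMeyer, T. Ford, R. Miranda, \emph{The cohomological Brauer group of a toric variety}, J. Algebraic Geom. 2 (1993).
\bibitem[EHKV]{EHKV} D. Edidin, B. Hassett, A. Kresch, A. Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. 123 (2001).
\bibitem[Ga]{Ga} O. Gabber, \emph{Some theorems on Azumaya algebras}, in Groupe de Brauer, Lecture Notes in Math. 844, Springer, 1981.
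\bibitem[Gr]{Gr} A. Grothendieck, \emph{Le groupe de Brauer II}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.
\bibitem[HR]{HR} J. Hall, D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019).
\bibitem[Ka]{Ka} T. Kawasaki, \emph{Cohomology of twisted projective spaces and lens complexes}, Math. Ann. 206 (1973).
\bibitem[KM]{KM} A. Kresch, S. Mathur, \emph{Formal GAGA for gerbes}, arXiv:2305.19114.
\bibitem[Ol]{Ol} M. Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. 198 (2005).
\bibitem[Sh]{Sh} M. Shin, \emph{The cohomological Brauer group of weighted projective spaces and stacks}, Pacific J. Math. 324 (2023). Numbering refers to the 2020 version, arXiv:2009.14309.
\bibitem[We]{We} C. Weibel, \emph{The negative $K$-theory of normal surfaces}, Duke Math. J. 108 (2001).
\end{thebibliography}

\end{document}
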